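\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\roth}{[\N]^{\aleph_0}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\as}{\subseteq^*}
\newcommand{\sfin}{\mathsf{S}_\mathrm{fin}}
\newcommand{\ufin}{\mathsf{U}_\mathrm{fin}}
\newcommand{\Split}{\mathsf{Split}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Splittable covers and semifilter trichotomy]{Splittable covers and semifilter trichotomy: A direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsaban and Zdomskyy proved that, under semifilter trichotomy, a topological space is Hurewicz exactly when it is Menger and each of its $\omega$-covers splits into two large covers. We derive this directly from the definitions. The trichotomy is applied to the sets selected by Menger's property, and a single counting lemma serves both directions. None of the four theorems on open covers quoted in the original proof is assumed.
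\end{abstract}

\maketitle

\section{Introduction and conventions}

Throughout, $X$ is an arbitrary topological space, all covers are open, and $\N=\{0,1,\dots\}$. The reader may allow covers of any cardinality, or only countable ones. Our constructions turn countable covers into countable covers, so the proofs are valid on either reading.

\subsection{Three covering properties}
A cover is \emph{large} if every point lies in infinitely many of its members. An \emph{$\omega$-cover} is a cover by proper subsets of $X$ such that every finite subset of $X$ lies inside a single member. A \emph{$\gamma$-cover} is an infinite cover such that every point is missed by only finitely many members. The symbols $\cO,\Lambda,\Omega,\Gamma$ stand for all covers, large covers, $\omega$-covers, and $\gamma$-covers, in this order.

Every $\omega$-cover is large. Indeed, if $x$ belonged only to $U_1,\dots,U_k$, then for points $y_i\notin U_i$, no member would contain $\{x,y_1,\dots,y_k\}$.

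We are concerned with the following properties of $X$.
\begin{description}
\item[$\sfin(\cO,\cO)$ (Menger)] Given covers $\cU_0,\cU_1,\dots$, one can select finite sets $\cF_n\subseteq\cU_n$ which together cover $X$.
\item[$\ufin(\cO,\Gamma)$ (Hurewicz)] Given covers $\cU_0,\cU_1,\dots$, none with a finite subcover, one can select finite sets $\cF_n\subseteq\cU_n$ whose unions $\bigcup\cF_n$ form a $\gamma$-cover.
\item[$\Split(\Omega,\Lambda)$] Every $\omega$-cover is the union of two disjoint large covers.
\end{description}
The property $\Split(\Lambda,\Lambda)$ demands such a partition of every large cover, and $\Split(C_\Omega,C_\Lambda)$ demands it of every countable clopen $\omega$-cover.

Call a set \emph{$\cU$-bounded} if finitely many members of $\cU$ cover it. When verifying or applying Hurewicz's property, we may replace each $\cU_n$ by its refinement $\{U_0\cap\dots\cap U_n : U_i\in\cU_i\}$. We then have:
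\begin{equation}\label{dec}
\text{for $n\le k$, every $\cU_k$-bounded set is $\cU_n$-bounded.}
\end{equation}

The next lemma is folklore. It restates the definitions in terms of indices.

\begin{lem}\label{index}
Let $\cU_0,\cU_1,\dots$ be covers of a Menger (respectively, Hurewicz) space. There are finite sets $\cF_n\subseteq\cU_n$ such that every point lies in $\bigcup\cF_n$ for infinitely many (respectively, all but finitely many) $n$. In particular, Hurewicz spaces are Menger.
\end{lem}
\begin{proof}
For a Menger space, partition $\N$ into infinitely many infinite sets, and apply the definition along each of them.

For a Hurewicz space, arrange \eqref{dec}. If all the covers have finite subcovers, select those. Otherwise, none of the covers $\cU_k$ from some index on has one, and the definition gives $\cU_k$-bounded sets $W_k$ forming a $\gamma$-cover. Take $k_0<k_1<\cdots$ with the sets $W_{k_n}$ distinct. Every point lies in all but finitely many of these, and $W_{k_n}$ is $\cU_n$-bounded.
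\end{proof}

\subsection{The trichotomy}
Write $\roth$ for the family of infinite subsets of $\N$, and $a\as b$ when $a\setminus b$ is finite. A nonempty family $S\subseteq\roth$ is a \emph{semifilter} if $b\in S$ whenever $a\in S$ and $a\as b\subseteq\N$. The cofinite sets form the \emph{Fr\'echet filter}. For a strictly increasing $h\colon\N\to\N$, put
\[
a/h=\{n : a\text{ meets }[h(n),h(n+1))\},\qquad S/h=\{a/h : a\in S\}.
\]

\begin{defn}
\emph{Semifilter trichotomy} asserts that every semifilter $S$ admits a strictly increasing $h$ for which $S/h$ is $\roth$, an ultrafilter, or the Fr\'echet filter.
\end{defn}

\begin{rem}
This axiom is equivalent to $\mathfrak{u}<\mathfrak{g}$ (Laflamme \cite{Laf}, Blass \cite{Blass}), an inequality shown consistent by Blass and Laflamme \cite{BL}. We use only the definition.
\end{rem}

\section{Preparation: One count in ZFC}

For a family $(V_i)_{i\in I}$ of open sets, possibly with repetitions, let
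\[
v(x)=\{i\in I : x\in V_i\}.
\]
The family is \emph{point-infinite} if $v(x)$ is infinite for all $x\in X$.

The lemma below combines two known devices. Covers by intersections of many distinct sets occur in Pawlikowski's work on Rothberger's game \cite{Paw}. Recording $2n$ elements at stage $n$ is the idea of the proof of \cite[Theorem 2.2]{TZ}.

\begin{lem}\label{count}
Let $(V_i)_{i\in I}$ be a point-infinite family of open sets in a Menger (respectively, Hurewicz) space. There are finite sets $F_n\subseteq I$ such that, for every point $x$,
\[
|v(x)\cap F_n|>2n
\]
for infinitely many (respectively, all but finitely many) $n$.
\end{lem}
\begin{proof}
For each $n$, the sets $\bigcap_{i\in s}V_i$, where $s\subseteq I$ and $|s|=2n+1$, form a cover. Apply Lemma \ref{index} to these covers. Fix one $s$ for each member selected from the $n$th cover, and let $F_n$ be the union of these finitely many sets $s$.
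\end{proof}

The two results of this section are known, and each follows from one half of the lemma. The first was obtained by Zdomskyy \cite[Theorem 3 and Proposition 2]{Z1} by means of compact-valued upper semicontinuous maps and closed copies of the Baire space in analytic sets.

\begin{cor}[Zdomskyy \cite{Z1}]\label{thin}
Let $(V_n)_{n\in\N}$ be a point-infinite sequence of open sets in a Menger space. There is $b\in\roth$ such that $v(x)\not\as b$ for every point $x$.
\end{cor}
\begin{proof}
Take the sets $F_n$ of Lemma \ref{count}. Choose $b=\{b_0<b_1<\cdots\}$ with $b_k\notin F_0\cup\dots\cup F_k$ for all $k$. Then $|b\cap F_n|\le n$ for all $n$. Hence, for every point $x$, we have $|v(x)\setminus b|>n$ for infinitely many $n$.
\end{proof}

\begin{cor}[Scheepers \cite{Sch}]\label{split}
Every Hurewicz space satisfies $\Split(\Lambda,\Lambda)$.
\end{cor}
\begin{proof}
Index a given large cover $\cV$ by itself, and take the sets $F_n\subseteq\cV$ of Lemma \ref{count}. Choose $n_0<n_1<\cdots$ with $\bigl|\bigcup_{j<k}F_{n_j}\bigr|\le n_k$ for all $k$. The sets $G_k=F_{n_k}\setminus\bigcup_{j<k}F_{n_j}$ are pairwise disjoint, and every point lies in a member of $G_k$ for all but finitely many $k$. Thus $\bigcup_k G_{2k}$ and its complement in $\cV$ are large covers.
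\end{proof}

\section{The theorem under semifilter trichotomy}

There are, in ZFC, Menger spaces which are not Hurewicz (Chaber and Pol; see \cite{SFH}). Tsaban and Zdomskyy \cite[Theorems 3.4 and 5.1]{TZ} showed that, under semifilter trichotomy, no such space satisfies $\Split(\Omega,\Lambda)$.

Their proof for general spaces starts from a large cover, shows that it can be glued into a $\gamma$-cover, and returns to Hurewicz's property through a characterization due to Ko\v{c}inac and Scheepers. We start instead from the sequence of covers for which a Hurewicz selection is sought. This starting point, and Case 3 below, come from Zdomskyy's work on related properties (\cite[Corollary 2]{Z1}, \cite[Proposition 3]{Z2}). The division into three cases and the argument in Case 2 follow \cite{TZ}.

\begin{thm}[Tsaban--Zdomskyy \cite{TZ}]\label{main}
Under semifilter trichotomy, the equality
\[
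\ufin(\cO,\Gamma)=\sfin(\cO,\cO)\cap\Split(\Omega,\Lambda)
\]
holds in the class of all topological spaces. For separable, metrizable, zero-dimensional spaces, it also holds with $\Split(C_\Omega,C_\Lambda)$ in place of $\Split(\Omega,\Lambda)$.
\end{thm}
\begin{proof}
A Hurewicz space has all the other listed properties, by Lemma \ref{index} and Corollary \ref{split}.

Conversely, let $X$ be Menger and satisfy $\Split(\Omega,\Lambda)$. Let $\cU_0,\cU_1,\dots$ be covers without finite subcovers, refined so that \eqref{dec} holds. By Lemma \ref{index}, there are sets $W_k$, each a finite union of members of $\cU_k$, such that $w(x)=\{k : x\in W_k\}$ is infinite for all $x\in X$. Take $h$ as in the trichotomy for the semifilter
\[
S=\{a\subseteq\N : w(x)\as a\text{ for some }x\in X\},
\]
and put
\[
V_n=\bigcup_{h(n)\le k<h(n+1)}W_k .
\]
Since $h(n)\ge n$ and $v(x)=w(x)/h$, we have:
\begin{enumerate}
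\item[(i)] $V_n$ is $\cU_n$-bounded. In particular, $V_n\neq X$.
\item[(ii)] Every $v(x)$ belongs to $S/h$, and for every $b\in S/h$ there is $x$ with $v(x)\as b$.
\end{enumerate}

\smallskip
\noindent\emph{Case 1: $S/h=\roth$.}
By (ii), this contradicts Corollary \ref{thin}.

\smallskip
\noindent\emph{Case 2: $S/h$ is an ultrafilter.}
Any finitely many of the sets $v(x)$ have a common element, so by (i), $\cV=\{V_n : n\in\N\}$ is an $\omega$-cover. Split it into large covers $\cA$ and $\cV\setminus\cA$, and let $a=\{n : V_n\in\cA\}$. Every $v(x)$ has infinitely many elements in $a$, and infinitely many outside $a$. By (ii), neither $a$ nor $\N\setminus a$ belongs to the ultrafilter, a contradiction.

\smallskip
\noindent\emph{Case 3: $S/h$ is the Fr\'echet filter.}
Every point lies in all but finitely many of the sets $V_n$. By (i), $V_n\subseteq\bigcup\cF_n$ for some finite subset $\cF_n$ of the original $n$th cover. Each set $\bigcup\cF_n$ misses a point, and therefore occurs for only finitely many indices. Thus these sets form a $\gamma$-cover, and $X$ is Hurewicz.

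\smallskip
For the last assertion, begin by refining each $\cU_n$ to a countable clopen cover. Then $\cV$, the only cover that we split, is countable and clopen.
\end{proof}

\begin{rem}
The proof in \cite{TZ} for general spaces rests on four earlier theorems:
\begin{enumerate}
\item[(a)] Hurewicz's property is equivalent to selecting a glueable (groupable) cover from each sequence of large covers \cite{KS}.
\item[(b)] $\sfin(\cO,\cO)=\sfin(\Lambda,\Lambda)$ \cite{Sch,JMSS}.
\item[(c)] The semifilter of a large cover of a Menger space is not comeager \cite{Z1}.
\item[(d)] Hurewicz's property implies $\Split(\Lambda,\Lambda)$ \cite{Sch}.
\end{enumerate}
Here (a) disappears, together with glueable covers and the separate treatment of the possibility $V_n=X$. We do not need (b), since repetitions among the sets $W_k$ are harmless. What is required of (c) and (d) is proved in Corollaries \ref{thin} and \ref{split}, by the same count. The argument for sets of reals in \cite{TZ} uses a dictionary of continuous images, which is not needed either.
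\end{rem}

\begin{rem}
The splitting hypothesis enters only in Case 2, after $\cV$ has been shown to be an $\omega$-cover. Without it, the proof shows that under semifilter trichotomy, every sequence of covers of a Menger space, none with a finite subcover, admits finite selections whose unions form an $\omega$-cover. This is Zdomskyy's equality $\sfin(\cO,\cO)=\ufin(\cO,\Omega)$ \cite[Corollary 2]{Z1}.
\end{rem}

\end{document}
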